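\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{{\mathcal V}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\x}{\mathbf x}
\newcommand{\e}{\mathbf e}

\begin{document}
\title[A short proof of convergence for random Volterra operators]
{A Short Proof of Convergence for Random Volterra Quadratic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jamilov, Scheutzow and Wilke-Berenguer showed that, for a certain class of
random Volterra quadratic stochastic operators, the trajectory of any given
point of the simplex $S^{m-1}$ tends to a vertex with probability one. We
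deduce their theorem from one elementary inequality for an explicit function
of a single coordinate. Neither stopping times nor martingale limit theorems
are needed. The same inequality shows that the vertices form the minimal
random point attractor.
\end{abstract}

\maketitle

\section{Introduction}

Quadratic stochastic operators (QSOs) go back to Bernstein's work on heredity
\cite{Br}; see the monograph \cite{Lyu} and the survey \cite{GMR}. The state of
a large population with $m$ types is the vector $\x=(x_1,\dots,x_m)$ of their
frequencies. If parents of types $i$ and $j$ have a child of type $k$ with
probability $p_{ij,k}$, then random mating turns $\x$ into the vector with
entries $\sum_{i,j}p_{ij,k}x_ix_j$. One speaks of a \emph{Volterra operator}
when a child always inherits the type of one of its parents. The iterates of a
single Volterra operator were studied by Ganikhodzhaev \cite{RN}. They need not
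converge, and by an example of Zakharevich \cite{Zakh} even their time averages
may fail to do so.

Jamilov, Scheutzow and Wilke-Berenguer \cite{JSW} found that randomness changes
this picture. Let the operator be drawn afresh in each generation, and suppose
that each type has a positive chance of having its frequency squared. Then
almost surely all types but one die out. The proof in \cite{JSW} has three
stages. The trajectory is first steered close to a vertex with probability
bounded from below. Next, a martingale-type limit theorem, established for this
purpose, is applied to truncated logarithms of the coordinates and shows that
the trajectory may be trapped there. Finally, two interlaced sequences of
stopping times restart the argument after each failure. Later work has turned
to other questions: operators of higher degree and the attraction of sets of
small Hausdorff dimension are treated in \cite{SW}, and a family of random cubic
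operators in \cite{HJS}.

In this note we replace all three stages by one observation. If the frequency
$x_k$ is squared with probability $p$, then the bounded quantity
\[
 \bigl(1-x_k^{p/2}\bigr)^{2/p}
\]
increases in expectation, strictly so unless $x_k\in\{0,1\}$, whatever the
other coordinates are. The theorem follows by adding up the increments.

Several ingredients have a history. The two properties of the operators that we
use, \eqref{eq:double} and \eqref{eq:square} below, are those on which
\cite{JSW} is built. Processes in $[0,1]$ that are either squared or at most
doubled are familiar from Ar{\i}kan's channel polarization \cite{Ar,AT}, and
Guruswami and Xia \cite{GX} analyse them without the martingale convergence
theorem. In that setting squaring has probability $1/2$ and the process is
itself a supermartingale, which need not be the case here. Using a small power
as a Lyapunov function near an invariant boundary is a classical device
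\cite{Kh}, and so is summing a drift inequality \cite[Chapter~14]{MT}. Our
contribution is the function above, which works on all of $[0,1]$ and for every
$p>0$.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:mr} contains the
theorem and its complete proof, and in Section~\ref{sec:att} we apply the same
estimate to the random point attractor.

\section{Preliminaries and known results}\label{sec:pre}

Write $[m]=\{1,\dots,m\}$ and
\[
 S^{m-1}=\Bigl\{\x\in[0,1]^m:\ \sum_{i=1}^m x_i=1\Bigr\}.
\]
The set $\Lambda=\{\e_1,\dots,\e_m\}$ of vertices consists of those points of
$S^{m-1}$ whose coordinates all lie in $\{0,1\}$. A \emph{QSO} is a map
$V:S^{m-1}\to S^{m-1}$ given by
\[
 (V\x)_k=\sum_{i,j=1}^m p_{ij,k}\,x_ix_j,\qquad\text{where}\quad
 p_{ij,k}=p_{ji,k}\ge0,\quad \sum_{k=1}^m p_{ij,k}=1.
\]

\begin{defn}
A QSO is a \emph{Volterra operator} if $p_{ij,k}>0$ only for $k\in\{i,j\}$.
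\end{defn}

For such an operator $p_{ij,k}\le\delta_{ik}+\delta_{jk}$. Multiplying by
$x_ix_j$ and summing over $i$ and $j$, we get
\begin{equation}\label{eq:double}
 (V\x)_k\le 2x_k\qquad\text{for all }\x\in S^{m-1},\ k\in[m].
\end{equation}

\section{Main Result}\label{sec:mr}

We work under the hypotheses of \cite{JSW}. Thus $\V=\{V_1,V_2,\dots\}$ is a
countable set of Volterra operators on $S^{m-1}$ whose first $m$ members satisfy
\begin{equation}\label{eq:square}
 (V_k\x)_k=x_k^2\qquad\text{for all }\x\in S^{m-1},\ k\in[m],
\end{equation}
and $\nu$ is a probability measure on $\V$ with $\nu_k:=\nu(\{V_k\})>0$ for
every $k\in[m]$.

\begin{thm}[{\cite[Theorem 3.1]{JSW}}]\label{thm:mr}
Let $T_1,T_2,\dots$ be independent random operators with law $\nu$, and let
$\x\in S^{m-1}$. Then, almost surely, the sequence
$\x^{(n)}:=T_n\circ\dots\circ T_1(\x)$ converges and its limit belongs to
$\Lambda$.
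\end{thm}

We treat the coordinates one at a time. Fix $k\in[m]$, put $p:=\nu_k$, and
define
\[
 g(t):=\bigl(1-t^{p/2}\bigr)^{2/p},\qquad h(t):=p\,t^{p/2}g(t),
 \qquad t\in[0,1].
\]
Note that $0\le g\le1$, and that $h$ is continuous, nonnegative, and vanishes
only at $0$ and $1$. In the next proposition, the inner power $p/2$ makes
doubling harmless when $x_k$ is small, and the outer power $2/p$ lets squaring
alone decide the matter when $x_k$ is large.

\begin{pro}\label{pro:drift}
If $T$ has law $\nu$, then for every $\x\in S^{m-1}$
\[
 \EE\, g\bigl((T\x)_k\bigr)\ \ge\ g(x_k)+h(x_k).
\]
\end{pro}

\begin{proof}
With $\beta:=2/p\ge2$, $y:=x_k^{p/2}$ and $Y:=((T\x)_k)^{p/2}$, the claim reads
\[
 \EE\bigl[(1-Y)^\beta\bigr]\ \ge\ (1+py)(1-y)^\beta .
\]
By \eqref{eq:square} we have $Y=y^2$ on the event $\{T=V_k\}$, which has
probability $p$. By \eqref{eq:double} we always have
$Y\le2^{p/2}y\le(1+p/2)y$.

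If $y\ge1/2$, we keep only the contribution of $\{T=V_k\}$ and obtain
\[
 \EE\bigl[(1-Y)^\beta\bigr]\ \ge\ p(1+y)^\beta(1-y)^\beta .
\]
This suffices, because $p(1+y)^\beta\ge p(1+\beta y)=p+2y\ge py+1$.

If $y\le1/2$, then
\[
 \EE Y\ \le\ p\,\frac y2+(1-p)\Bigl(1+\frac p2\Bigr)y\ =\ y-\frac{p^2}{2}\,y .
\]
The convex function $u\mapsto(1-u)^\beta$ lies above its tangent at $y$, so
\begin{align*}
 \EE\bigl[(1-Y)^\beta\bigr]
 &\ge(1-y)^\beta+\beta(1-y)^{\beta-1}(y-\EE Y)\\
 &\ge(1-y)^\beta+py\,(1-y)^{\beta-1}\ \ge\ (1+py)(1-y)^\beta. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mr}]
Let $X_n$ be the $k$th coordinate of $\x^{(n)}$, where $\x^{(0)}=\x$. As
$T_{n+1}$ is independent of $\x^{(n)}$, Proposition~\ref{pro:drift} gives
$\EE h(X_n)\le\EE g(X_{n+1})-\EE g(X_n)$. The right-hand side telescopes and
$0\le g\le1$, whence
\begin{equation}\label{eq:sum}
 \EE\sum_{n=0}^\infty h(X_n)=\sum_{n=0}^\infty\EE h(X_n)\le1 .
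\end{equation}
Almost surely, therefore, $h(X_n)\to0$, so that $(X_n)$ has no limit points
other than $0$ and $1$. In particular it eventually avoids $[1/3,2/3]$. Since
$X_{n+1}\le2X_n$, it cannot jump from $[0,1/3)$ to $(2/3,1]$, so it eventually
stays in one of these two intervals. Hence $X_n$ converges to $0$ or to $1$.
This holds for each $k\in[m]$, and thus $\x^{(n)}$ converges almost surely to a
vertex.
\end{proof}

\begin{rem}
The argument for the $k$th coordinate uses only $\nu_k>0$. Once $m-1$
coordinates converge to $0$ or $1$, so does the remaining one. Consequently
Theorem~\ref{thm:mr} remains true if one of $\nu_1,\dots,\nu_m$ is zero.
\end{rem}

\section{Random Attractors}\label{sec:att}

The bound \eqref{eq:sum} depends only on the laws of the individual
$\x^{(n)}$. For this reason it also yields the second result of \cite{JSW},
which concerns convergence in the pullback sense. The idea of reaching that
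result through a summable bound is taken from \cite{JSW}.

Equip $\Omega=\V^{\Z}$ with the measure $\PP=\nu^{\otimes\Z}$ and the shifts
$(\vartheta_n\omega)_j=\omega_{j+n}$. The maps
$\varphi(n,\omega):=\omega_n\circ\dots\circ\omega_1$, $n\in\N_0$, form a random
dynamical system on $S^{m-1}$. We write $d$ for the Euclidean distance. The
following notion is due to Crauel \cite{Cr}.

\begin{defn}
A family of nonempty compact sets $A(\omega)\subseteq S^{m-1}$ is a \emph{point
attractor} of $\varphi$ if, for all $\x\in S^{m-1}$ and $n\in\N_0$,
\begin{itemize}
\item[(i)] $\omega\mapsto d(\x,A(\omega))$ is measurable;
\item[(ii)] $\varphi(n,\omega)A(\omega)=A(\vartheta_n\omega)$ almost surely;
\item[(iii)] $\lim_{j\to\infty}
d\bigl(\varphi(j,\vartheta_{-j}\omega)\x,A(\omega)\bigr)=0$ almost surely.
\end{itemize}
It is \emph{minimal} if each point attractor contains it almost surely.
\end{defn}

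\begin{thm}[{\cite[Theorem 4.3]{JSW}}]\label{thm:att}
Under the hypotheses of Section~\ref{sec:mr}, the minimal point attractor of
$\varphi$ is $\Lambda$.
\end{thm}

\begin{proof}
By \eqref{eq:double}, a coordinate that is zero stays zero, so every $V\in\V$
fixes every vertex. Hence $\Lambda$ satisfies (ii), and (i) is trivial.
Moreover, (iii) with $\x=\e_1,\dots,\e_m$ shows that any point attractor
contains $\Lambda$ almost surely.

To verify (iii) for $\Lambda$, fix $\x$ and put
$\mathbf z^{(n)}:=\varphi(n,\vartheta_{-n}\omega)\x$. For each $n$ this vector
has the same law as $\x^{(n)}$. So for each $k\in[m]$, with the corresponding
function $h$, \eqref{eq:sum} gives $\EE\sum_n h(z^{(n)}_k)\le1$, and
$h(z_k^{(n)})\to0$ almost surely. Thus, almost surely, every limit point of
$(\mathbf z^{(n)})$ has all its coordinates in $\{0,1\}$. By compactness of the
simplex, $d(\mathbf z^{(n)},\Lambda)\to0$.
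\end{proof}

\end{document}
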